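\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\problemdef}[3]{
\begin{center}
\fbox{\begin{minipage}{.96\textwidth}
\textsc{#1}\\[2pt]
\begin{tabular}{r p{0.78\textwidth}}
\textit{Instance:} & #2\\
\textit{Question:} & #3
\end{tabular}
\end{minipage}}
\end{center}}

\title{Partitioning a graph into degenerate subgraphs:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G\neq K_{k+1}$ be a connected graph whose maximum degree is $k\geq 3$, and let $p_1,\dots,p_s$ be at least two non-negative integers with sum at least $k-s$. Then $G$ can be split in linear time into $s$ induced subgraphs, the $i$th of which is $p_i$-degenerate. This is due to Abu-Khzam, Feghali and Heggernes (2018) when every $p_i\leq 1$, and to Corsini et al.\ (2022) in general. We give a short self-contained proof of the general statement. The algorithm consists of at most three graph searches, and the proof uses no block decomposition, $2$-connectivity or recolouring. We also shorten the proof of the companion result of Abu-Khzam, Feghali and Heggernes: a single construction shows that the problem with two parts becomes $\mathbb{NP}$-complete as soon as $0<p_1+p_2\leq k-3$.
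\end{abstract}

\section{Introduction}

Degeneracy, as studied by Lick and White~\cite{lick}, places independent sets and forests at the bottom of a common scale of sparseness. Partitions into degenerate subgraphs therefore include both proper colourings and partitions into forests. This paper gives a simpler way of finding such partitions in graphs of given maximum degree.

Throughout, $G=(V,E)$ is a finite simple graph with $n$ vertices and $m$ edges. It is \emph{$p$-degenerate} if its vertices can be ordered so that each has at most $p$ earlier neighbours; equivalently, if it has no non-empty subgraph of minimum degree greater than $p$. A \emph{$(p_1,\dots,p_s)$-partition} of $G$ is a partition of $V$ into possibly empty sets $V_1,\dots,V_s$ with each $G[V_i]$ being $p_i$-degenerate. Our main purpose is a new proof of the following theorem.

\begin{theorem}[\cite{afh,corsini}]\label{thm:linear}
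Suppose that $G$ is connected, has maximum degree $k\geq 3$ and is not $K_{k+1}$. Given integers $s\geq 2$ and $p_1,\dots,p_s\geq 0$ with $\sum_{i=1}^s p_i\geq k-s$, one can compute a $(p_1,\dots,p_s)$-partition of $G$ in $O(n+m)$ time, where the implied constant is absolute.
\end{theorem}

We first recall its history. When every $p_i=0$, the existence of the partition is Brooks' theorem~\cite{brooks}, and the proof of Lov\'asz~\cite{lovasz} finds it in linear time (see~\cite{wood}). Existence in general is due to Borodin~\cite{borodin} and to Bollob\'as and Manvel~\cite{bollobas}; see also~\cite{toft}. Abu-Khzam, Feghali and Heggernes~\cite[Theorem~1]{afh} proved Theorem~\ref{thm:linear} when every $p_i\leq 1$. They quote a lemma of Lov\'asz for $2$-connected graphs, and otherwise combine partitions across a cut vertex. Corsini et al.~\cite{corsini} removed the restriction on the $p_i$. They reduce to $s=2$, pass to an end block, set one exceptional block aside, and analyse three cases according to the last layers of a breadth-first search. Gon\c{c}alves, Picasarri-Arrieta and Reinald~\cite{goncalves} have since obtained a far more general linear time algorithm for digraphs.

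For Brooks' theorem itself, Zaj\k{a}c~\cite{zajac} has a short algorithmic proof that avoids blocks; see also~\cite{sajith}. It makes room for a vertex by giving two of its neighbours the same colour, which is not enough once the $p_i$ are positive. The recent counting version of Brooks' theorem by Crane et al.~\cite{crane}, who also count degenerate partitions, again relies on the lemma of Lov\'asz.

We prove Theorem~\ref{thm:linear} in Section~\ref{section:linear}, quoting no earlier result. As in~\cite{lovasz}, we colour greedily towards a last vertex $z$. As in~\cite{corsini}, we make room for $z$ by giving colour $i$ to $p_i+2$ of its neighbours, two of them non-adjacent. The difficulty in both of these proofs is to keep the uncoloured vertices connected. Our contribution is the observation that this difficulty disappears if $z$ is found by a graph search that \emph{refuses to reach the whole graph} (Lemma~\ref{lem:search}). The structure that this search returns is not new. It is familiar from proofs of Dirac's theorem on simplicial vertices~\cite{dirac}, where one takes a maximal connected set that is not dominating, and Berry and Bordat~\cite{berry} obtain a stronger form of it by lexicographic breadth-first search. We are not aware of an earlier use of it for the present purpose. (Feghali~\cite{feghali} deduces Brooks' theorem from Dirac's theorem in a different way, by induction around a chordless cycle.)

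The second result of~\cite{afh} is that, for two parts, the problem becomes hard just outside the range of Theorem~\ref{thm:linear}. We prove it in the following form.

\begin{theorem}[\cite{afh,wu,yang}]\label{thm:hard}
Fix integers $p,q\geq 0$, not both zero, and $k\geq p+q+3$. It is $\mathbb{NP}$-complete to decide if a graph of maximum degree $k$ has a $(p,q)$-partition.
\end{theorem}

The pairs $(0,1)$ and $(1,1)$ are due to Yang and Yuan~\cite{yang} and to Wu, Yuan and Zhao~\cite{wu}, respectively. The others are covered by~\cite[Theorem~2]{afh}, whose proof introduces three variants of \textsc{SAT}, builds two graphs and distinguishes three cases. In Section~\ref{section:hard} we keep the basic gadget of~\cite{afh} and the idea of joining copies of it in short rings. By wiring the copies differently, we obtain one construction that starts from standard problems and works for all pairs.

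\section{A linear time algorithm}\label{section:linear}

Let $G$, $k$ and $p_1,\dots,p_s$ be as in Theorem~\ref{thm:linear}. We write $N[v]$ for the set consisting of $v$ and its neighbours, and $N(B)$ for the set of vertices outside $B$ with a neighbour in $B$. Discarding each $p_i$ with $i>k$ and then lowering some of the others, which takes $O(k)$ time, we may assume that $s\geq 2$ and
\begin{equation}\label{eq:tight}
(p_1+1)+\dots+(p_s+1)=k.
\end{equation}

We colour the vertices one at a time with colours $1,\dots,s$. Colour $i$ is \emph{free} at an uncoloured vertex if at most $p_i$ of its neighbours currently have colour $i$. A vertex may only be given a free colour. Once all vertices are coloured, the order in which they were coloured shows that the colour classes form a $(p_1,\dots,p_s)$-partition.

The first lemma is the usual greedy argument.

\begin{lemma}\label{lem:greedy}
Let $R$ be a set of uncoloured vertices such that $G[R]$ is connected, and let $z\in R$. Then $R\setminus\{z\}$ can be coloured in $O(n+m)$ time. If $z$ has degree less than $k$, or has at least $p_i+2$ neighbours of some colour $i$, then $z$ can be coloured as well.
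\end{lemma}

\begin{proof}
By~\eqref{eq:tight}, a vertex at which no colour is free has $k$ coloured neighbours, exactly $p_i+1$ of each colour $i$. Run a breadth-first search of $G[R]$ from $z$, and colour in the reverse of the order of discovery. When the turn of a vertex $v\neq z$ comes, its parent is uncoloured, so some colour is free at $v$. Under either of the extra hypotheses, some colour is free at $z$ too.

To find a free colour at $v$ in $O(\deg v)$ time, count its neighbours of each colour up to $\min\{s,\deg v+1\}$. This suffices because, if $s>\deg v$, one of these counts is zero.
\end{proof}

The second lemma takes the place of the block decomposition.

\begin{lemma}\label{lem:search}
Given a vertex $r$ with $N[r]\neq V$, one can partition $V$ in $O(n+m)$ time into non-empty sets $B$, $S$, $M$ such that $G[B]$ is connected, $S=N(B)$, and every vertex of $S$ is adjacent to every vertex of $M$.
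\end{lemma}

\begin{proof}
Start with $B=S=\emptyset$, $M=V\setminus\{r\}$, and a queue containing $r$. While the queue is non-empty, remove a vertex $v$ from it and do the following:
\begin{itemize}
\item if $v$ is adjacent to every vertex of $M$, put $v$ in $S$;
\item otherwise, put $v$ in $B$ and move its neighbours in $M$ from $M$ to the queue.
\end{itemize}
Each vertex $v$ is processed at most once. This takes $O(\deg v)$ time, as the test only compares $|M|$ with the number of neighbours of $v$ in $M$.

No step empties $M$. The vertex $r$ goes to $B$, and every later vertex enters the queue as a neighbour of a vertex already in $B$. Hence $G[B]$ is connected and $S\subseteq N(B)$. A vertex just put in $S$ is adjacent to all of $M$, and a vertex just put in $B$ to none of what remains of $M$. Both properties persist as $M$ shrinks. So at the end $S=N(B)$, and this set is non-empty because $G$ is connected.
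\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
If some vertex $z$ has degree less than $k$, apply Lemma~\ref{lem:greedy} with $R=V$. So let $G$ be $k$-regular. As $G\neq K_{k+1}$, Lemma~\ref{lem:search} applies to any vertex $r$ and yields $B,S,M$.

Pick $x\in S$ and $z\in M$. The sets $N[x]$ and $N[z]$ have the same size, and only the first meets $B$, so there is a vertex $y\in N[z]\setminus N[x]$. It lies neither in $B$ nor in $M$. Thus $x$ and $y$ are two non-adjacent vertices of $S$.

We shall choose a colour $i$ and a set $U$ of $p_i$ neighbours of $z$ other than $x$ and $y$, and
\begin{equation}\label{eq:step}
\text{give colour $i$ to $x$, then to the vertices of $U$, then to $y$.}\tag{$*$}
\end{equation}
Since $xy\notin E$, each of these $p_i+2$ vertices is adjacent to at most $p_i$ of those before it. If the vertices left uncoloured induce a connected graph, then Lemma~\ref{lem:greedy} colours all of them, ending at $z$.

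\medskip
\noindent
\textit{Case 1: $S$ has a third vertex $w$.} Since $p_1+p_2\leq k-2$ and $k\geq 3$, there is $i\in\{1,2\}$ with $p_i\leq k-3$. We can therefore choose $U$ so that $w\notin U$. Step~\eqref{eq:step} is allowed because nothing else has been coloured. The uncoloured vertices include $w$ and all of $B$. They induce a connected graph, since $G[B]$ is connected, every vertex of $S$ has a neighbour in $B$, and every vertex of $M$ is adjacent to $w$.

\medskip
\noindent
\textit{Case 2: $S=\{x,y\}$.} Now $z$ has $k-2$ neighbours in $M$, while each of $x$ and $y$ is adjacent to all of $M$ and to some vertex of $B$. It follows that $M$ consists of $z$ and these $k-2$ neighbours, and that $x$ and $y$ have exactly one neighbour each in $B$.

First colour $B$, by applying Lemma~\ref{lem:greedy} to $B\cup\{x\}$ and leaving $x$ uncoloured. Let $a$ and $b$ be the colours of the neighbours in $B$ of $x$ and $y$, respectively. By symmetry, assume that $p_a\geq p_b$. If there is a colour other than $a$ and $b$, let $i$ be such a colour. If not, then $s=2$, $a\neq b$ and $p_a+p_b=k-2\geq 1$; so $p_a\geq 1$, and we let $i=a$. Either way, $i$ is free at $x$ and $i\neq b$.

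Since $p_i\leq k-2$, we can choose $U\subseteq M\setminus\{z\}$. No vertex of $U\cup\{y\}$ has a neighbour of colour $i$ in $B$, so step~\eqref{eq:step} is allowed. The uncoloured vertices are now $z$ and some of its neighbours, and hence induce a connected graph.

\medskip
We have used Lemma~\ref{lem:search} once and Lemma~\ref{lem:greedy} at most twice, and the remaining choices take $O(n)$ time.
\end{proof}

\section{Hardness for larger maximum degree}\label{section:hard}

We now turn to Theorem~\ref{thm:hard}. A \emph{positive formula} is a collection of clauses, each a triple of boolean variables, with repetitions allowed and without negations. Schaefer~\cite{schaefer} proved that the following two problems are $\mathbb{NP}$-complete.

\problemdef{Positive NAE $3$-SAT}{A positive formula.}{Is there a truth assignment under which every clause has one or two true entries?}

\problemdef{Positive $1$-in-$3$ SAT}{A positive formula.}{Is there a truth assignment under which every clause has exactly one true entry?}

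\begin{proof}[Proof of Theorem~\ref{thm:hard}]
A partition together with suitable orderings of its parts is a certificate, so the problem belongs to $\mathbb{NP}$. We may assume that $k=p+q+3$, since adding a disjoint star raises the maximum degree to any larger value without changing the answer. We may also assume that $p\leq q$, so that $q\geq 1$. Put $p_1=p$ and $p_2=q$, and identify colour $1$ with true and colour $2$ with false.

Call a truth assignment of a positive formula \emph{good} if no clause has three entries of the same value and, when $p=0$, no clause has two true entries. Deciding if one exists is the first problem above when $p\geq 1$, and the second when $p=0$. From a positive formula we build, in polynomial time, a graph $G$ that has a $(p,q)$-partition exactly when a good assignment exists.

A \emph{gadget} $T$ consists of a clique $K_T$ on $k-2$ vertices and three pairwise non-adjacent \emph{terminals} $a_T,b_T,c_T$, each adjacent to all of $K_T$. We join disjoint gadgets by edges called \emph{links}.
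\begin{itemize}
\item For a variable with $d$ occurrences, take a \emph{chain} of $2d$ gadgets, and add the links $a_Tb_{T'}$ and $c_Tc_{T'}$ whenever $T'$ directly follows $T$. The $j$th occurrence of the variable is represented by the gadget in position $2j$.
\item For a clause whose entries are represented by $T,T',T''$, add the links $a_Tb_{T'}$, $a_{T'}b_{T''}$ and $a_{T''}b_T$.
\end{itemize}
Each terminal meets at most two links, and the vertices of each $K_T$ have degree $k$. Hence $G$ has maximum degree $k$. Say that $T$ \emph{has colour $i$} if its three terminals and exactly $p_i$ vertices of $K_T$ have colour $i$, the rest having the other colour.

\begin{claim}\label{claim:gadget}
In a $(p,q)$-partition of $G$, every gadget has a colour. Consecutive gadgets of a chain have different colours, and the three gadgets of a clause do not all have the same colour.
\end{claim}

\begin{proof}[Proof of the claim]
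Together with any one terminal of $T$, the set $K_T$ forms a clique on $(p_1+1)+(p_2+1)$ vertices. This clique has at most, and hence exactly, $p_i+1$ vertices of each colour $i$. So the colours on $K_T$ force the same colour on all three terminals, and the first statement follows.

The links between two consecutive gadgets cover two terminals of each, and so do the links between the three gadgets of a clause. Suppose that all gadgets of such a pair or triple have colour $i$. From each of them take these two terminals and the $p_i$ vertices of its clique that have colour $i$. The chosen vertices induce a graph of minimum degree at least $p_i+1$, a contradiction.
\end{proof}

Suppose that $G$ has a $(p,q)$-partition. By Claim~\ref{claim:gadget}, the gadgets representing the occurrences of a variable share a colour, which we take as its truth value, and no clause has three entries of the same value. If $p=0$, then no clause has two true entries, because any two of its gadgets are joined by a link. So the assignment is good.

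Conversely, take a good assignment. Colour the gadgets of each chain alternately, giving those in even positions the value of the variable. Then no link of a chain is monochromatic, and each clause has exactly one monochromatic link. The colour $i$ of that link satisfies $p_i\geq 1$, since $i=2$ when $p=0$. Moreover, each gadget contains at most one end of a monochromatic link. We list the vertices in the following three groups, and check that a vertex of colour $i$ has at most $p_i$ earlier neighbours of colour $i$.
\begin{itemize}
\item First come the ends of the monochromatic links. Each has at most one such neighbour, and $p_i\geq 1$.
\item Next come the vertices of the cliques $K_T$. Each lies, with all its earlier neighbours, in a set formed by $K_T$ and one terminal of $T$. This set has $p_i+1$ vertices of colour $i$.
\item Last come the other terminals. Each has exactly $p_i$ neighbours of colour $i$.
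\end{itemize}
The colour classes therefore form a $(p,q)$-partition of $G$.
\end{proof}

\section{Concluding remarks}

When every $p_i=0$, the set $U$ is empty, and Section~\ref{section:linear} reduces to the following proof of Brooks' theorem for regular graphs. Take $B,S,M$ from Lemma~\ref{lem:search} and non-adjacent $x,y\in S$. If $|S|\geq 3$, give $x$ and $y$ the same colour. If $|S|=2$, colour $B$ first, and then give $x$ and $y$ a common colour that is missing from their at most two neighbours in $B$. Finish greedily towards a vertex of $M$.

Some separate treatment of the second case is needed, whichever way $x$ and $y$ are chosen. To see this, take two copies of $K_4$, subdivide one edge in each, and join the two new vertices. The resulting cubic graph is disconnected by the removal of any two vertices at distance two.

Finally, the theorem of~\cite{bollobas,borodin} also guarantees that each $G[V_i]$ has maximum degree at most $p_i+1$. This follows from Theorem~\ref{thm:linear} by a standard exchange argument. If $v\in V_i$ has at least $p_i+2$ neighbours in $V_i$, then it has at most $p_j$ neighbours in some other part $V_j$. Moving $v$ to $V_j$ gives another $(p_1,\dots,p_s)$-partition and lowers $\sum_{\ell}\bigl(|E(G[V_\ell])|-p_\ell|V_\ell|\bigr)$ by at least two, so the process stops. We do not claim that this extra step runs in linear time when $k$ is unbounded.

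\end{document}
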